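\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.16in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question (Julien)}
\newtheorem*{informalA}{Informal version of Theorem \ref{thm: example}}
\newtheorem*{informalB}{Informal version of Theorem \ref{thm: tubeless}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\check{H}}
\newcommand{\oB}{\mathring{B}}

\title[Low complexity and cohomology of infinite rank]{Cut and project sets of low complexity with cohomology of infinite rank}
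\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Julien by constructing, in every dimension $d \geq 2$, an aperiodic and repetitive tiling which has $O(r^d)$ patches of radius $r$ but whose hull has rational \v{C}ech cohomology of infinite rank in each degree $1,\ldots,d$. The example is a regular cut and project set with a partly $2$-adic internal space, and its patches are counted through acceptance domains and cut regions. We also show that in any such example there are patches forcing infinite periodic tubes, arbitrarily wide compared to their periods. Without these, the complexity bound does imply finite rank, over any field and in any dimension. This applies to every aperiodic Euclidean cut and project set, whatever the shape of its window.
\end{abstract}
\maketitle

\section*{Introduction}

There are several ways of measuring how far an aperiodic pattern of $\R^d$ is from being a crystal. One is combinatorial. The complexity function $p(r)$ counts the patches of radius $r$ up to translation. It is bounded for a crystal, and it has order $r^d$ for the most familiar aperiodic patterns, such as the Penrose tilings. Another is topological. The translates of a pattern, together with their limits, form a compact space $\Omega$ called its hull. For a crystal this is a torus. In general it is far from being a manifold, and its \v{C}ech cohomology is the standard means of describing it \cite{Sad08}. It is natural to expect that a pattern which is simple in the first sense should also be simple in the second.

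Cut and project sets are a good place to test this expectation. They are obtained from a lattice in the product of $\R^d$ with an internal space, by keeping the lattice points whose internal coordinate lies in a chosen window. For suitable polytopal windows, both the complexity and the cohomology can be read from the way in which the lattice moves the faces of the window \cite{FHK02, Jul10, KW21}.

Julien \cite{Jul10} proved that a canonical cut and project tiling has $p(r) = O(r^d)$ if and only if its rational cohomology has finite rank. (For the assumptions on the window which this approach requires, see Koivusalo and Walton \cite{KW21}.) He showed that for general tilings finite rank does not imply low complexity, but that in dimension one low complexity always implies finite rank. The remaining case appears in the problem list \cite[Section 2.5]{ADG16}.

\begin{question}
If an aperiodic, repetitive tiling of $\R^d$ has $p(r) = O(r^d)$, must $\cH^*(\Omega;\Q)$ have finite rank?
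\end{question}

To our knowledge this has been open for every $d \geq 2$. We show that the answer is no.

\begin{informalA}
For every $d \geq 2$ there is an aperiodic, repetitive, regular cut and project set $\Lambda \subseteq \Z^d$ which has at most $(2+o(1))n^d$ patches in cubes of side $n$, and for which $\cH^j(\Omega;\Q)$ has infinite rank for each $j = 1, \ldots, d$.
\end{informalA}

Along a sequence of values of $n$ the number of these patches is $(1+o(1))n^d$, which in the plane is the least that aperiodicity allows.

We count patches in the framework which Koivusalo and Walton \cite{KW21}, building on \cite{Jul10}, use to find the complexity for a polytopal window. Patches correspond to \emph{acceptance domains} in the internal space. These are unions of simpler \emph{cut regions}, bounded by translates of the faces of the window, and a face with a large stabiliser in the lattice makes few distinct cuts. We apply this in an internal space with $d-1$ totally disconnected directions, of the kind studied in \cite{BMS98}. A box there has only two faces, each with stabiliser of rank $d-1$. It adds a cohomology class at the cost of only $O(n)$ cut regions, which leaves room for infinitely many boxes. At any given scale all but a few of the boxes are tiny, and we count their patches directly. This illustrates a point stressed in \cite{KW21}: one acceptance domain may consist of many cut regions.

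In the example every hyperplane of one parallel family carries a periodic pattern. Our second result shows that some periodicity of this kind cannot be avoided.

\begin{informalB}
Suppose that $\liminf p(r)/r^d < \infty$. Then the cohomology of $\Omega$ over any field has finite rank, unless there are patches every occurrence of which lies on an infinite periodic tube, with the radius of the tube arbitrarily large compared to its period.
\end{informalB}

Thus the answer to Julien's question is yes as soon as a single patch never recurs along an infinite arithmetic progression. In particular it is yes for all aperiodic cut and project sets with Euclidean internal space, with no condition on the boundary of the window (Corollary \ref{cor: euclidean}). The theorem contains Julien's one-dimensional result. It also bounds the number of ergodic measures, extending a one-dimensional theorem of Boshernitzan \cite{Bos84}. Its proof combines a periodicity argument in the spirit of Fine and Wilf \cite{FW65} with the method of nested covers from Gromov's bound on the Betti numbers of manifolds of non-negative curvature \cite{Gro81}.

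\subsection*{Outline of the paper}

In Section \ref{sec: hulls} we fix notation for patterns and recall two descriptions of their cohomology. Section \ref{sec: schemes} reviews cut and project schemes and acceptance domains. In Section \ref{sec: example} we construct the counterexample, count its patches and find its cohomology classes. In Section \ref{sec: tubes} we define the tubeless condition, state the finiteness theorem and give classes of patterns to which it applies. That theorem is proved in Section \ref{sec: finite rank}.

\subsection*{Summary of notation}

\begin{itemize}
\item $B_r(x)$, $\oB_r(x)$ : closed and open Euclidean balls, with $B_r \coloneqq B_r(0)$.
\item $\Lambda$, $\Omega$, $R$ : a pattern, its hull, and a radius such that every $B_R(x)$ meets $\Lambda$.
\item $P(x,r)$ : the $r$-patch at $x \in \R^d$. We write $x \sim_r y$ if $P(x,r) = P(y,r)$.
\item $p(r)$, $c(n)$ : the complexity functions for balls and, when $\Lambda \subseteq \Z^d$, for cubes.
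\item $\pi_r \colon \R^d \to M_r$ : the quotient by $\sim_r$.
\item $G$, $W$, $z^*$ : internal space, window and star map.
\item $\T = \R/\Z$ is the circle and $\Z_2$ is the group of $2$-adic integers.
\end{itemize}

\section{Patterns and their hulls} \label{sec: hulls}

Let $\Lambda \subseteq \R^d$ be uniformly discrete, and suppose that it meets every closed ball of some radius $R$. Its points may carry finitely many colours, which all equalities below are to respect. For $x \in \R^d$ and $r \geq 0$, the {\bf $r$-patch} at $x$ is $P(x,r) \coloneqq (\Lambda - x) \cap B_r$. The {\bf complexity function} is
\[
p(r) \coloneqq \#\{P(x,r) \mid x \in \Lambda\},
\]
and we call $\Lambda$ a {\bf pattern} if $p(r)$ is finite for all $r$. Tilings of finite local complexity and patterns are interchangeable for our purposes, by marking a point in each tile or by passing to Voronoi cells.

Write $x \sim_r y$ if $P(x,r) = P(y,r)$. Equivalently, $x+z \sim_0 y+z$ for all $z \in B_r$. We shall often use that
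\begin{equation} \label{eq: shift}
x \sim_r y \ \text{ and } \ \|z\| \leq s \leq r \quad \Longrightarrow \quad x+z \sim_{r-s} y+z.
\end{equation}
The pattern is {\bf repetitive} if every class of every $\sim_r$ is relatively dense, and {\bf aperiodic} if $\Lambda + u \neq \Lambda$ for all $u \neq 0$. The {\bf hull} $\Omega$ is the closure of the set of translates of $\Lambda$, where two patterns are close if they agree on a large ball about the origin after a small translation. If $\Lambda$ is repetitive and aperiodic then so is every element of $\Omega$.

Let $M_r \coloneqq \R^d/{\sim_r}$, with the quotient topology and quotient map $\pi_r$. These {\bf approximants} are a variant of those in \cite{BDHS10}. They need not be Hausdorff, and we use singular homology and cohomology for them. There is a natural map $M_r \to M_s$ whenever $r \geq s$.

\begin{lemma} \label{lem: approximants}
Each $\pi_r$ is an open map. For any field $\F$ we have $\cH^k(\Omega;\F) \cong \varinjlim_r H^k(M_r;\F)$, and this vanishes for $k > d$.
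\end{lemma}

\begin{proof}
Since $\Lambda$ is uniformly discrete and $B_r$ is closed, $x \sim_r y$ implies $x \sim_{r+\epsilon} y$ for some $\epsilon > 0$. By \eqref{eq: shift}, the saturation of an open set is therefore open.

Take the Voronoi tiling of $\Lambda$, with each tile marked by its point. Let $X_n$ be the quotient of $\R^d$ in which two closed tiles are identified by translation whenever they agree together with their first $n$ rings of neighbours. By G\"ahler's theorem \cite[Chapter 2]{Sad08}, the $X_n$ are finite $d$-dimensional CW complexes with inverse limit $\Omega$. So $\cH^k(\Omega;\F) \cong \varinjlim_n H^k(X_n;\F)$. For given $n$ and large $r$, points identified in $M_r$ are identified in $X_n$. For given $r$ and large $n$ the converse holds. The two systems of quotients are thus interleaved by continuous maps, and the direct limits agree.
\end{proof}

When $\Lambda \subseteq \Z^d$ we may regard it as a tiling by black and white unit cubes. We then put $Q_n \coloneqq \{0,\ldots,n-1\}^d$ and
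\[
c(n) \coloneqq \#\{(\Lambda - z) \cap Q_n \mid z \in \Z^d\},
\]
so that $p(r) \leq c(2\lfloor r \rfloor + 1)$. A rational cochain on the cubical grid is {\bf pattern equivariant} if, for some $r$ and each face $C$ of $[0,1]^d$, its value on $z + C$ depends only on $P(z,r)$. Such cochains are bounded. They form a complex whose cohomology is $\cH^*(\Omega;\Q)$, see \cite{Sad07}.

\section{Cut and project schemes and acceptance domains} \label{sec: schemes}

A {\bf cut and project scheme} consists of a locally compact Abelian group $G$, the {\bf internal space}, and a lattice in $\R^d \times G$ which projects injectively to $\R^d$ and densely to $G$. We write the lattice as $\{(z,z^*) \mid z \in \Gamma_\vee\}$, where $\Gamma_\vee \leqslant \R^d$, and call the homomorphism $z \mapsto z^*$ the {\bf star map}. The scheme is {\bf Euclidean} if $G$ is a real vector space.

A {\bf window} is a non-empty compact set $W \subseteq G$ which is the closure of its interior $\mathring{W}$. A point $w \in G$ is {\bf non-singular} if $w + z^* \notin \partial W$ for all $z \in \Gamma_\vee$. It then defines the {\bf cut and project set}
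\[
\Lambda_w \coloneqq \{z \in \Gamma_\vee \mid w + z^* \in W\}.
\]
This is a repetitive pattern. It is called {\bf regular} if $\partial W$ has Haar measure zero, in which case it is uniquely ergodic and has pure point diffraction. For these facts see \cite{Sch00}.

Let $Q \subseteq \Gamma_\vee$ be finite. As in \cite[Section 2]{KW21}, the {\bf acceptance domain} of $\Pi \subseteq Q$ is the open set
\[
A_\Pi \coloneqq \bigcap_{z \in \Pi} (\mathring{W} - z^*) \ \cap \bigcap_{z \in Q \setminus \Pi} (W^c - z^*).
\]

\begin{lemma} \label{lem: acceptance}
Let $w_0$ be non-singular and $\Pi \subseteq Q$. The following are equivalent:
\begin{enumerate}
\item $\Pi = (\Lambda_{w_0} - z) \cap Q$ for some $z \in \Gamma_\vee$;
\item $\Pi = \Lambda_w \cap Q$ for some non-singular $w$;
\item $A_\Pi \neq \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For non-singular $w$ we have $\Lambda_w \cap Q = \Pi$ exactly when $w \in A_\Pi$. Also $\Lambda_{w_0} - z = \Lambda_{w_0 + z^*}$. The result follows since the points $w_0 + z^*$ are non-singular and dense, and $A_\Pi$ is open.
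\end{proof}

\section{A window with infinitely many faces} \label{sec: example}

Fix $d \geq 2$ and an irrational number $\alpha$. We write points of $\Z^d$ as $(m,v)$, with $m \in \Z$ and $v \in \Z^{d-1}$, and use the scheme
\[
\Gamma_\vee = \Z^d, \qquad G = \T \times \Z_2^{d-1}, \qquad (m,v)^* = (m\alpha, v).
\]
For $k \geq 1$ let $q_k \coloneqq 2^{2^k}$, so that $q_{k+1} = q_k^2$. We choose positive numbers $\epsilon_k$, and with them arcs
\[
I_k \coloneqq [\epsilon_k, 2\epsilon_k] \ \subseteq \ T_k \coloneqq [0,2\epsilon_k] \ \subseteq \ \T,
\]
satisfying the following conditions.
\begin{itemize}
\item[(W1)] The numbers $1, \alpha, \epsilon_1, \epsilon_2, \ldots$ are linearly independent over $\Q$.
\item[(W2)] $\epsilon_1 < 1/4$, and $2\epsilon_{k} < \epsilon_{k-1}$ for $k \geq 2$.
\item[(W3)] For $0 < |m| < q_{k+1}$, the arc $T_k + m\alpha$ is disjoint from $T_k$ and contains no endpoint of $I_1, \ldots, I_{k-1}$.
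\end{itemize}
This can be done inductively. By (W1) for the earlier terms, none of the finitely many points $m\alpha$ in (W3) is $0$ or an endpoint of $I_1, \ldots, I_{k-1}$. So (W2) and (W3) hold for all small enough $\epsilon_k$, and (W1) excludes only countably many values.

Our window is
\begin{equation} \label{eq: window}
W \coloneqq \{(0,0)\} \cup \bigcup_{k \geq 1} W_k, \qquad W_k \coloneqq I_k \times q_k \Z_2^{d-1}.
\end{equation}
The {\bf boxes} $W_k$ are disjoint and converge to $(0,0)$, so $W$ is compact and is the closure of its interior. Let $E \subseteq \T$ be the countable set consisting of $0$ and the endpoints of the $I_k$. As each $q_k\Z_2^{d-1}$ is open and closed, $\partial W \subseteq E \times \Z_2^{d-1}$. Hence $\partial W$ has measure zero, and $(s,\xi)$ is non-singular whenever $s \notin E + \Z\alpha$. Fix $\theta \notin E + \Z\alpha$ and put
\begin{equation} \label{eq: example}
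\Lambda \coloneqq \Lambda_{(\theta,0)} = \bigcup_{k \geq 1} \ \{m \in \Z \mid \theta + m\alpha \in I_k\} \times q_k\Z^{d-1}.
\end{equation}
We call $\{m\} \times \Z^{d-1}$ the {\bf $m$th layer}, and say that it has {\bf type $k$} if $\theta + m\alpha \in I_k$. A layer of type $k$ carries the lattice $q_k\Z^{d-1}$, and a layer without a type is empty. Every type occurs.

\begin{theorem} \label{thm: example}
The set $\Lambda$ is an aperiodic, repetitive, regular cut and project set with the following properties.
\begin{enumerate}
\item $\liminf c(n)/n^d = 1$ and $\limsup c(n)/n^d \leq 2$. In particular, $p(r) = O(r^d)$.
\item $\cH^j(\Omega;\Q)$ is infinite-dimensional for every $1 \leq j \leq d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Kari and Szabados \cite{KS20} proved that a colouring of $\Z^2$ with no period has more than $mn$ rectangular patches of size $m \times n$, for all but finitely many pairs $(m,n)$. So for $d=2$ the value of the lower limit in (1) is the least possible.
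\end{remark}

\subsection{Proof strategy}

At scale $n$ we split the window into a head, made of the first few boxes, and a tail. The faces of the head have large stabilisers, so they create only $o(n^d)$ cut regions. The tail has infinitely many faces, but it is so small that each of its relevant translates lies in a single cut region of the head. So the counts for the head and the tail are added rather than multiplied. All boxes of the tail but one look alike at scale $n$, since they show at most one point. On the other hand, each box can be recognised at some scale, and the resulting cocycles have rationally independent averages.

\subsection{Cut regions}

Fix $n \geq q_2$ and let $k \geq 2$ be such that $q_k \leq n < q_{k+1}$. Put $W' \coloneqq W_1 \cup \cdots \cup W_{k-1}$. For non-singular $w$, the set $\Lambda_w \cap Q_n$ is the union of its {\bf head} and {\bf tail},
\[
\Pi'(w) \coloneqq \{z \in Q_n \mid w + z^* \in W'\}, \qquad \Pi''(w) \coloneqq \{z \in Q_n \mid w + z^* \in W \setminus W'\}.
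\]

The boundary of $W'$ lies in the $2(k-1)$ `hyperplanes' $H = \{e\} \times \Z_2^{d-1}$, where $e$ is an endpoint of one of $I_1, \ldots, I_{k-1}$. Each is preserved by $z^*$ for all $z$ in the rank $d-1$ subgroup $\{0\} \times \Z^{d-1}$. So among the $n^d$ translates $H - z^*$, for $z \in Q_n$, only $n$ are distinct. They lie over the points $e - m\alpha$ with $0 \leq m < n$. Removing all of these points divides $\T$ into open arcs. By a {\bf cut region} we mean the product of one of these arcs with a coset of $q_{k-1}\Z_2^{d-1}$.

\begin{lemma} \label{lem: head}
The head $\Pi'(w)$ depends only on the cut region containing $w$. The number of cut regions is at most $2k\, n^{(d+1)/2}$.
\end{lemma}

\begin{proof}
Let $w = (s,\xi)$, $(m,v) \in Q_n$ and $j < k$. The arc containing $s$ decides whether $s + m\alpha \in I_j$. Since $q_j$ divides $q_{k-1}$, the coset containing $\xi$ decides whether $\xi + v \in q_j \Z_2^{d-1}$. There are at most $2kn$ arcs, and there are $q_{k-1}^{d-1} \leq n^{(d-1)/2}$ cosets.
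\end{proof}

\begin{lemma} \label{lem: tail}
A non-empty tail $\Pi''(w)$ determines the cut region containing $w$. The number of different non-empty tails is at most $n^d + n q_k^{d-1}$.
\end{lemma}

\begin{proof}
Let $w = (s,\xi)$ and $(m,v) \in \Pi''(w)$. By (W2) we have $W \setminus W' \subseteq T_k \times q_k\Z_2^{d-1}$, so
\[
w \in (T_k - m\alpha) \times (q_k\Z_2^{d-1} - v).
\]
The arc $T_k - m\alpha$ contains none of the removed points $e - m'\alpha$. This follows from (W3) when $m' \neq m$, and from (W2) when $m' = m$. So the displayed set lies in a single cut region, which proves the first claim.

By (W3) the arcs $T_k - m\alpha$, for $0 \leq m < n$, are disjoint. So the whole tail lies in the $m$th layer. As $w$ is non-singular, $s + m\alpha \in I_j$ for exactly one $j \geq k$, and the tail equals $(\{m\} \times (v + q_j\Z^{d-1})) \cap Q_n$. If $j > k$ then $q_j > n$ and this is a single point, for which there are $n^d$ choices. If $j = k$ there are at most $n q_k^{d-1}$ choices.
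\end{proof}

\begin{proposition} \label{prop: count}
For $k \geq 2$ and $q_k \leq n < q_{k+1}$ we have
\[
n^d \ \leq \ c(n) \ \leq \ n^d + n q_k^{d-1} + 2k\, n^{(d+1)/2}.
\]
\end{proposition}

\begin{proof}
The patches counted by $c(n)$ are the sets $\Lambda_w \cap Q_n$ with $w = (\theta,0) + z^*$, and each such $w$ lies in a cut region. If the tail is empty then the patch is determined by the cut region. Otherwise it is determined by the tail. The upper bound now follows from Lemmas \ref{lem: head} and \ref{lem: tail}.

For the lower bound choose $s, s' \in T_k \setminus (E + \Z\alpha)$, with $s \in I_{k+1}$ and with $s'$ in none of the $I_j$. Compare $\Lambda_{(s,0)}$ and $\Lambda_{(s',0)}$ on $Q_n - Q_n$. By (W3) they agree in every layer $m \neq 0$. In the layer $m = 0$, the first contains only the origin and the second is empty. Translating both by $z \in Q_n$ and using Lemma \ref{lem: acceptance}, we find two patches of $\Lambda$ on $Q_n$ which differ exactly at $z$. So the indicator functions of the patches span $\R^{Q_n}$, and there are at least $n^d$ of them.
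\end{proof}

\subsection{Cohomology classes}

Let $f_k(m) = 1$ if the $m$th layer has type $k$, and $f_k(m) = 0$ otherwise. For $1 \leq j \leq d$ put $C_j \coloneqq [0,1]^j \times \{0\}^{d-j}$. Define a $j$-cochain $\omega_k^j$ on the cubical grid by
\[
\omega_k^j((m,v) + C_j) \coloneqq f_k(m),
\]
and let it vanish on the $j$-cells which are not translates of $C_j$.

\begin{proposition} \label{prop: classes}
For each $1 \leq j \leq d$, the cochains $\omega_1^j, \omega_2^j, \ldots$ are pattern equivariant cocycles, and their classes in $\cH^j(\Omega;\Q)$ are linearly independent.
\end{proposition}

\begin{proof}
Consider the block $\{m\} \times (v + \{0,\ldots,2q_k - 1\}^{d-1})$. It contains exactly $2^{d-1}$ points of $\Lambda$ if the layer has type $k$, more if the layer has a smaller type, and at most one otherwise. So $f_k(m)$ can be read from a patch of fixed radius at $(m,v)$, and $\omega_k^j$ is pattern equivariant.

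If a $(j+1)$-cell has a face which is a translate of $C_j$ then it has exactly two. They appear with opposite signs in its boundary and have the same value of $m$. So $\omega_k^j$ is a cocycle.

Suppose that a finite sum $\sum a_k \omega_k^j$, with $a_k \in \Q$, is the coboundary of a pattern equivariant cochain. That cochain is bounded. Evaluating on the cube $[0,n]^j \times \{0\}^{d-j}$, whose boundary consists of $2jn^{j-1}$ cells, we obtain
\[
n^{j-1} \sum_k a_k \sum_{m=0}^{n-1} f_k(m) = O(n^{j-1}).
\]
Divide by $n^j$ and let $n \to \infty$. The sequence $\theta + m\alpha$ is equidistributed and $I_k$ has length $\epsilon_k$, so $\sum a_k \epsilon_k = 0$. By (W1), every $a_k = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: example}]
We have seen that $\Lambda$ is a regular cut and project set, and so it is repetitive. Suppose that $\Lambda + (m,v) = \Lambda$; necessarily $(m,v) \in \Z^d$. For each $k$, this translation carries the points of a layer of type $k$ onto those of another layer, which must also have type $k$. Hence $v \in q_k\Z^{d-1}$ and $m\alpha \in I_k - I_k$. As this holds for all $k$, we get $(m,v) = 0$. So $\Lambda$ is aperiodic.

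In Proposition \ref{prop: count} we have $k \leq \log_2\log_2 n$ and $(d+1)/2 < d$, so the last term of the upper bound is $o(n^d)$. The middle term is at most $n^d$, and it is $o(n^d)$ along the sequence $n = q_{k+1} - 1$. This proves (1), and (2) is Proposition \ref{prop: classes}.
\end{proof}

\section{Tubeless patterns} \label{sec: tubes}

In the example, every cylinder parallel to the second coordinate axis meets finitely many layers, and so the pattern inside it is periodic. We now return to a general pattern $\Lambda \subseteq \R^d$, with $d \geq 1$, and introduce a condition which limits this behaviour.

\begin{definition} \label{def: tubeless}
Let $K \geq 1$. The patch $P(a,t)$ {\bf forces a $K$-tube} if for every $b \sim_t a$ there is a vector $u$, with $0 < \|u\| \leq t/K$, such that
\begin{equation} \label{eq: tube}
z \sim_0 z + u \quad \text{ for all } z \in b + \R u + B_t.
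\end{equation}
We call $\Lambda$ {\bf $K$-tubeless} if, for all sufficiently large $t$, no $t$-patch forces a $K$-tube. We call it {\bf tubeless} if it is $K$-tubeless for some $K$.
\end{definition}

A $K$-tubeless pattern is $K'$-tubeless for all $K' \geq K$, so the lower bound on $K$ in the next statement is no restriction.

\begin{theorem} \label{thm: tubeless}
Let $\Lambda$ be a $K$-tubeless pattern, where $K \geq 20(d+3)^{d+1}$, and suppose that $A \coloneqq \liminf_{r \to \infty} p(r)/r^d$ is finite. Put $N \coloneqq \lfloor (4 \cdot 3^d K R)^d A \rfloor$. Then for every field $\F$ and $0 \leq k \leq d$,
\[
\dim \cH^k(\Omega;\F) \leq \binom{N+d}{k+1}.
\]
In particular $\cH^*(\Omega;\F)$ is finite-dimensional. Moreover, $\Omega$ carries at most $N$ ergodic translation invariant probability measures.
\end{theorem}

The proof is given in Section \ref{sec: finite rank}. The hypothesis is often easy to check.

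\begin{proposition} \label{prop: criteria}
A pattern $\Lambda$ is tubeless in each of the following cases:
\begin{enumerate}
\item $d = 1$ and $\Lambda$ is aperiodic;
\item there is $\kappa > 0$ such that, for large $r$, any distinct $x \sim_r y$ satisfy $\|x-y\| \geq \kappa r$;
\item $\Lambda$ is repetitive and, for some $a$ and $r$, the set $\{x \mid x \sim_r a\}$ contains no progression $x + \Z u$ with $u \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq: tube} holds with $u \neq 0$ and $t$ large. In case (1) the tube is all of $\R$, so $u$ is a period, which is impossible. In case (2) we have $b \sim_t b+u$, so $\|u\| \geq \kappa t$ and any $K > 1/\kappa$ will do. In case (3), repetitivity gives some $x \in B_{t-r}(b)$ with $x \sim_r a$. The balls $B_r(x+ju)$ all lie in the tube, so $x + ju \sim_r a$ for all $j \in \Z$, a contradiction.
\end{proof}

Case (1) recovers Julien's theorem in dimension one. Case (2) holds for all aperiodic linearly repetitive patterns \cite{Len04}. Case (3) shows that the example of Section \ref{sec: example} has no counterpart with a Euclidean internal space:

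\begin{corollary} \label{cor: euclidean}
Let $\Lambda$ be an aperiodic cut and project set from a Euclidean scheme, with any window. If $\liminf p(r)/r^d < \infty$, then $\cH^*(\Omega;\F)$ is finite-dimensional for every field $\F$.
\end{corollary}

\begin{proof}
Suppose that $x + \Z u \subseteq \Lambda = \Lambda_w$. Then $u \in \Gamma_\vee$ and $w + x^* + \Z u^* \subseteq W$. As $W$ is a bounded subset of a vector space, $u^* = 0$. So $u$ is a period of $\Lambda$, and $u = 0$. Thus Proposition \ref{prop: criteria}(3) applies with $a \in \Lambda$ and $r = 0$, and we may use Theorem \ref{thm: tubeless}.
\end{proof}

\section{Finite rank for tubeless patterns} \label{sec: finite rank}

\subsection{Overview}

We prove Theorem \ref{thm: tubeless} in three steps, working at a large scale $t$ with $\delta = t/K$.
\begin{enumerate}
\item Every $t$-patch extends to a $3^d t$-patch which has no period of length at most $\delta$. This is where the tubeless condition is used.
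\item Such an extension has on the order of $t^d$ distinct translates. By the complexity bound, boundedly many balls of radius $\delta$ then contain the centre of a copy of every $t$-patch.
\item The images of these balls cover $M_t$. They need not be contractible, because of local periods, but their homology factors through that of a torus. This bounds the rank of $H_k(M_t) \to H_k(M_{t/2})$.
\end{enumerate}

The first and third steps both need to combine local periods without leaving the region where they are valid. For this we use the Steinitz lemma, in the form proved in \cite{GS80}: finitely many vectors of $B_1 \subseteq \R^d$ with sum zero can be ordered so that all partial sums lie in $B_d$.

\begin{lemma} \label{lem: chaining}
Let $U \subseteq B_\delta$ be such that $a \sim_r a + u$ for all $u \in U$. Let $L$ be the group generated by $U$, and $V$ its linear span.
\begin{enumerate}
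\item Every point of $V$ is within distance $d\delta/2$ of $L$.
\item If $x, y \in B_s(a)$, $y - x \in L$ and $r' \coloneqq r - s - 2d\delta \geq 0$, then $x \sim_{r'} y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a basis of $V$ from $U$ and round coordinates to the nearest integer.

For (2) we may assume that $x \neq y$. Write $y - x = u_1 + \cdots + u_m$ with each $u_i \in U \cup (-U)$. The vectors $u_i - (y-x)/m$ lie in $B_{2\delta}$ and sum to zero. By the Steinitz lemma we may order them so that each $x_i \coloneqq x + u_1 + \cdots + u_i$ is within $2d\delta$ of the segment from $x$ to $y$, and hence lies in $B_{s + 2d\delta}(a)$. By \eqref{eq: shift}, $z \sim_{r'} z + u$ for all $z$ in this ball and all $u \in U$. Taking $z = x_{i-1}$ or $z = x_i$ gives $x_{i-1} \sim_{r'} x_i$ for each $i$.
\end{proof}

\subsection{Breaking local periods}

Fix $\delta > 0$. For $t \geq \delta$, a {\bf short period} of $P(a,t)$ is a vector $u \in B_\delta$ with $a \sim_{t - \delta} a + u$. Let $V(a,t)$ be the linear span of the short periods. By \eqref{eq: shift} it depends only on the patch $P(a,t)$, and it can only shrink as $t$ grows.

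\begin{lemma} \label{lem: breaking}
Let $t \geq (2d+3)\delta$ and suppose that $V \coloneqq V(a,t) \neq \{0\}$. If $V(b,3t) = V$ for every $b \sim_t a$, then $P(a,t)$ forces a $(t/\delta)$-tube.
\end{lemma}

\begin{proof}
Let $b \sim_t a$ and take a short period $u \neq 0$ of $P(b,3t)$. Note that $u \in V$. For $j \in \Z$ put
\[
b_j \coloneqq b + ju, \qquad S_j \coloneqq (b + V + B_t) \cap B_{2t}(b_j).
\]
We claim that for all $j$,
\begin{equation} \label{eq: induction}
b_j \sim_t a \quad \text{ and } \quad z \sim_0 z + u \ \text{ for all } z \in S_j.
\end{equation}
This will prove the lemma, since the sets $S_j$ cover $b + \R u + B_t$. The claim holds for $j = 0$ because $2t \leq 3t - \delta$. We assume it for $j$ and deduce it for $j \pm 1$.

Let $L$ be the group generated by the short periods of $P(b_j,3t)$. As $b_j \sim_t a$, the span of $L$ is $V$. Take $z \in S_{j \pm 1}$ and write $z = b_j + v + y$ with $v \in V$ and $y \in B_t$. By Lemma \ref{lem: chaining}(1) there is $\ell \in L$ with $\|v - \ell\| \leq d\delta/2 \leq t$, so that $z - \ell \in S_j$. The four points $z$, $z - \ell$, $z - \ell + u$ and $z + u$ lie in $B_{2t + 2\delta}(b_j)$. We apply Lemma \ref{lem: chaining}(2) at $b_j$, with $r = 3t - \delta$ and $s = 2t + 2\delta$, so that $r' = t - (2d+3)\delta \geq 0$. Together with \eqref{eq: induction} it gives
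\[
z \ \sim_0 \ z - \ell \ \sim_0 \ z - \ell + u \ \sim_0 \ z + u.
\]
This is the second half of the claim for $j \pm 1$. Since $B_t(b_i) \subseteq S_i$ for $i = j-1$ and $i = j$, it also follows that $b_{j-1} \sim_t b_j \sim_t b_{j+1}$, which is the first half.
\end{proof}

The observation that a patch without short periods has many distinct translates, used in the next proof, also underlies the lower bound for the complexity in \cite{Len04}.

\begin{proposition} \label{prop: covering}
Let $\Lambda$ be $K$-tubeless, with $K \geq 2d+3$. Let $t$ be sufficiently large and put $\delta = t/K$. Then there are at most $(4R/\delta)^d\, p(3^d t)$ points $b_i$ such that every $a \in \R^d$ is $\sim_t$-equivalent to a point of $\bigcup_i B_\delta(b_i)$.
\end{proposition}

\begin{proof}
Take $t$ so large that $\delta \geq 4R$ and no patch of radius at least $t$ forces a $K$-tube. Put $r = 3^d t$, and call $b$ {\bf free} if $V(b,r) = \{0\}$.

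We first show that every $a$ is $\sim_t$-equivalent to a free point. Starting from $a_0 = a$, we construct points $a_i \sim_t a$ with $\dim V(a_i,3^i t) \leq d - i$, for $0 \leq i \leq d$. If $V(a_i,3^i t) = \{0\}$, let $a_{i+1} = a_i$. Otherwise, note that $P(a_i,3^i t)$ does not force a $(3^i t/\delta)$-tube, since $3^i t/\delta \geq K$. By Lemma \ref{lem: breaking} there is then some $a_{i+1} \sim_{3^i t} a_i$ for which $V(a_{i+1},3^{i+1}t)$ is a proper subspace of $V(a_i,3^i t)$. The last point $a_d$ is free.

For a free point $b$ let
\[
\mathcal{P}(b) \coloneqq \{P(x,r) \mid x \in \Lambda \cap B_{\delta/2}(b)\}.
\]
If $x, y \in B_{\delta/2}(b)$ and $x \sim_r y$, then $y - x$ is a short period of $P(b,r)$ by \eqref{eq: shift}, and so $x = y$. The balls of radius $R$ about the points of $\Lambda \cap B_{\delta/2}(b)$ cover $B_{\delta/4}(b)$. Comparing volumes, we find $\#\mathcal{P}(b) \geq (\delta/4R)^d$.

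Choose a maximal family of free points $b_i$ for which the sets $\mathcal{P}(b_i)$ are pairwise disjoint. It has at most $(4R/\delta)^d p(r)$ members. If $b$ is any free point then, by maximality, $x \sim_r y$ for some $i$, some $x \in B_{\delta/2}(b)$ and some $y \in B_{\delta/2}(b_i)$. As $r - \delta/2 \geq t$, it follows that $b \sim_t y + (b - x)$, and this point lies in $B_\delta(b_i)$.
\end{proof}

\subsection{Homology of the approximants}

All homology in this subsection has coefficients in a fixed field $\F$.

\begin{lemma} \label{lem: torus}
Let $a \in \R^d$ and $\rho > 0$, and suppose that $r' \coloneqq r - (5d+2)\rho \geq R$. Then the natural map
\[
\pi_r(\oB_\rho(a)) \to \pi_{r'}(\oB_{(d+1)\rho}(a))
\]
factors continuously through a space homotopy equivalent to a torus of dimension at most $d$.
\end{lemma}

\begin{proof}
Let $U \coloneqq \{y - x \mid x, y \in \oB_\rho(a), \ x \sim_r y\}$. Then $U \subseteq B_{2\rho}$, and $a \sim_{r - \rho} a + u$ for all $u \in U$ by \eqref{eq: shift}. Let $L$ be the group generated by $U$, and $V$ its span. By Lemma \ref{lem: chaining}(2),
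\begin{equation} \label{eq: L-invariance}
x, y \in B_{(d+1)\rho}(a) \ \text{ and } \ y - x \in L \quad \Longrightarrow \quad x \sim_{r'} y.
\end{equation}
In particular $a \sim_R a + \ell$ for every $\ell \in L \cap B_\rho$, so that $\ell \in \Lambda - \Lambda$. Since $\Lambda$ is uniformly discrete, $L$ is discrete, and so it is a lattice in $V$. Therefore
\[
Y \coloneqq (a + V + \oB_\rho(0))/L
\]
is the product of the torus $V/L$ with an open ball in $V^\perp$.

Let $D \coloneqq (a + V + \oB_\rho(0)) \cap \oB_{(d+1)\rho}(a)$. The projection $D \to Y$ is open, and it is onto by Lemma \ref{lem: chaining}(1). So it is a quotient map, and by \eqref{eq: L-invariance} the restriction of $\pi_{r'}$ to $D$ descends to a continuous map $Y \to \pi_{r'}(\oB_{(d+1)\rho}(a))$. Likewise $\oB_\rho(a) \to \pi_r(\oB_\rho(a))$ is a quotient map, by Lemma \ref{lem: approximants}. By the definition of $U$, the projection of $\oB_\rho(a) \subseteq D$ to $Y$ descends to a continuous map $\pi_r(\oB_\rho(a)) \to Y$. The composition of these two maps is the natural one.
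\end{proof}

The next lemma is a form of the topological lemma in \cite{Gro81}. We include the short proof. For a family of sets $U_i$ and a non-empty set of indices $I$, write $U_I \coloneqq \bigcap_{i \in I} U_i$.

\begin{lemma} \label{lem: nested covers}
Let $Y_0 \to Y_1 \to \cdots \to Y_{k+1}$ be continuous maps. Suppose that each $Y_m$ has an open cover $U_1^m, \ldots, U_N^m$, that $U_i^m$ is mapped into $U_i^{m+1}$, and that every map $H_j(U_I^m) \to H_j(U_I^{m+1})$ has rank at most $\binom{d}{j}$. Then $H_k(Y_0) \to H_k(Y_{k+1})$ has rank at most $\binom{N+d}{k+1}$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris spectral sequence of the cover (see \cite[Section 15]{BT82}) gives a filtration
\[
0 = F_{-1}^m \subseteq F_0^m \subseteq \cdots \subseteq F_k^m = H_k(Y_m),
\]
in which $F_i^m/F_{i-1}^m$ is a subquotient of $\bigoplus_{\#I = i+1} H_{k-i}(U_I^m)$. This is natural for maps which respect the covers. Passing to subquotients cannot increase the rank of a linear map, so $F_i^m/F_{i-1}^m \to F_i^{m+1}/F_{i-1}^{m+1}$ has rank at most
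\[
e_i \coloneqq \binom{N}{i+1}\binom{d}{k-i}.
\]
Thus a subspace of $F_i^m$ of codimension at most $e_i$ is mapped into $F_{i-1}^{m+1}$. Apply this with $i = k - m$, for $m = 0, \ldots, k$ in turn. It shows that a subspace of $H_k(Y_0)$ of codimension at most $e_0 + \cdots + e_k$ is mapped to zero in $H_k(Y_{k+1})$. By Vandermonde's identity this sum is at most $\binom{N+d}{k+1}$.
\end{proof}

\begin{proposition} \label{prop: rank}
Let $t \geq 20(d+3)^{d+1}\delta$ and $t \geq 2R$. Suppose that every point of $\R^d$ is $\sim_t$-equivalent to a point of $B_\delta(b_1) \cup \cdots \cup B_\delta(b_N)$. Then for $0 \leq k \leq d$ the map $H_k(M_t) \to H_k(M_{t/2})$ has rank at most $\binom{N+d}{k+1}$.
\end{proposition}

\begin{proof}
Define $\rho_m \coloneqq 2(d+3)^m\delta$, and let $r_0 \coloneqq t$ and $r_{m+1} \coloneqq r_m - (5d+2)\rho_m$. Summing the geometric series,
\[
r_{d+1} \geq t - 10(d+3)^{d+1}\delta \geq t/2 \geq R.
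\]
For $0 \leq m \leq d+1$ put $Y_m \coloneqq M_{r_m}$ and $U_i^m \coloneqq \pi_{r_m}(\oB_{\rho_m}(b_i))$. These sets are open by Lemma \ref{lem: approximants}, they cover $Y_m$ by assumption, and $U_i^m$ is mapped into $U_i^{m+1}$.

Let $m \leq d$, suppose that $U_I^m \neq \emptyset$, and fix $i \in I$. We claim that
\[
\pi_{r_{m+1}}(\oB_{(d+1)\rho_m}(b_i)) \subseteq U_I^{m+1}.
\]
Indeed, for each $l \in I$ there are $x \in \oB_{\rho_m}(b_i)$ and $y \in \oB_{\rho_m}(b_l)$ with $x \sim_{r_m} y$. If $z \in \oB_{(d+1)\rho_m}(b_i)$ then $\|z - x\| < (d+2)\rho_m$. So $z \sim_{r_{m+1}} y + (z - x)$ by \eqref{eq: shift}, and this point lies in $\oB_{\rho_{m+1}}(b_l)$, proving the claim.

Hence the map $U_I^m \to U_I^{m+1}$ is the composition
\[
U_I^m \ \subseteq \ U_i^m \ \longrightarrow \ \pi_{r_{m+1}}(\oB_{(d+1)\rho_m}(b_i)) \ \subseteq \ U_I^{m+1}.
\]
By Lemma \ref{lem: torus} its rank on $H_j$ is at most $\binom{d}{j}$. The result follows from Lemma \ref{lem: nested covers}, since $M_t \to M_{t/2}$ factors through $Y_{k+1}$.
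\end{proof}

\subsection{Proof of Theorem \ref{thm: tubeless}}

Choose $t \to \infty$ along a sequence for which $p(3^d t)/(3^d t)^d \to A$, and put $\delta = t/K$. The bound in Proposition \ref{prop: covering} tends to $(4 \cdot 3^d K R)^d A$. So for all large $t$ in the sequence there are points $b_1, \ldots, b_N$, possibly with repetitions, such that every point of $\R^d$ is $\sim_t$-equivalent to a point of some $B_\delta(b_l)$.

\begin{proof}[Proof of the bound on the cohomology]
By Lemma \ref{lem: approximants}, any finite set of linearly independent classes in $\cH^k(\Omega;\F)$ comes from $H^k(M_r;\F)$ for some $r$. Take $t \geq 2r$ large and in our sequence. The images of these classes in $H^k(M_t;\F)$ are linearly independent, and they lie in the image of $H^k(M_{t/2};\F)$. The map $H^k(M_{t/2};\F) \to H^k(M_t;\F)$ is dual to the one in Proposition \ref{prop: rank}, so there are at most $\binom{N+d}{k+1}$ of them.
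\end{proof}

\begin{proof}[Proof of the bound on the ergodic measures]
Let $\mu_1, \ldots, \mu_n$ be distinct ergodic probability measures on $\Omega$. They are mutually singular, so there are continuous functions $g_i \geq 0$ with $\sum_i g_i \leq 1$ and $\int g_i \, d\mu_i > 9/10$. Let $\bar{g}_i(a)$ be the average of $g_i(\Lambda - x)$ over $x \in B_{t/2}(a)$. Since $\mu_i$ is invariant and the translates of $\Lambda$ are dense in $\Omega$, we have $\bar{g}_i(a) > 9/10$ for some $a$.

Take $l$ and $a' \in B_\delta(b_l)$ with $a' \sim_t a$. If $t$ is large then $\bar{g}_i(a') > 8/10$, by \eqref{eq: shift} and the uniform continuity of $g_i$. Moving the centre of the ball by at most $\delta$ changes the average by at most $1 - (1 - 2/K)^d < 1/10$, so $\bar{g}_i(b_l) > 1/2$. As $\sum_i \bar{g}_i(b_l) \leq 1$, each $l$ can arise from at most one $i$. Hence $n \leq N$.
\end{proof}

\end{document}
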